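# Poincaré recurrence of regularized learning beyond periodic payoffs and fixed equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiez, Sim, Skoulakis, Piliouras and Ratliff proved that follow-the-regularized-leader (FTRL) is Poincaré recurrent in time-varying zero-sum polymatrix games when the payoffs are periodic and an interior equilibrium stays fixed. We weaken each hypothesis. First, periodicity can be replaced by mere recurrence of the payoff schedule, and this condition is optimal. Second, we prove recurrence with a moving equilibrium for the replicator dynamics in periodic 2×2 games whose average has no pure equilibrium. This covers fast variation of any amplitude, small variation at any frequency, and slow variation through games without pure equilibria. A counterexample shows that some such restriction is needed.

## 1. Introduction

### 1.1 The model

Fix finitely many players with finite action sets. For a game $g$ and a mixed profile $x$, let $v_i(g,x)$ be the vector of payoffs of player $i$'s actions against $x_{-i}$. A *schedule* is a measurable family of games $G(t)$, $t\ge0$, with $\sup_t\int_t^{t+1}|G|<\infty$. FTRL is the system

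$$\dot y_i=v_i(G(t),x),\qquad x_i=Q_i(y_i)=\arg\max_{x_i}\{\langle x_i,y_i\rangle-h_i(x_i)\}.$$

Each $h_i$ is continuous and strictly convex on the simplex. We assume that $Q_i$ is locally Lipschitz. This is what the uniqueness theorem invoked in [1] requires, and it holds for every strongly convex $h_i$. The entropic regularizer gives the *replicator dynamics*.

Adding a constant to all coordinates of $y_i$ does not change $Q_i$. So we take as state $z=(z_i)$, where $z_i$ is the orthogonal projection of $y_i$ onto the vectors with sum zero. We write $\varphi_t$ for the map $z(0)\mapsto z(t)$, and $|E|$ for the Lebesgue measure of a set $E$. The dynamics is *Poincaré recurrent* if, for almost every $z(0)$, there are $t_n\to\infty$ with $x(t_n)\to x(0)$.

We will use the following condition.

> **(C)** There are weights $\lambda_i>0$ and an interior profile $x^*$ such that $\sum_i\lambda_i\langle v_i(G(t),x),x_i-x_i^*\rangle=0$ for all $x$ and $t$.

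It holds for zero-sum polymatrix games with a common interior equilibrium, and for harmonic games with a common harmonic measure (see §2).

### 1.2 Previous results

**Static games.** Recurrence was proved for the replicator dynamics in zero-sum games with an interior equilibrium by Piliouras and Shamma [2]. Mertikopoulos, Papadimitriou and Piliouras [3] extended it to FTRL, and Legacci et al. [4] to harmonic games. Certain endogenously evolving games reduce to the static case [5].

**Time-varying games.** The strongest recurrence theorem I know is Theorem 2 of Fiez et al. [1]. It covers *periodic* zero-sum polymatrix games with a *time-invariant* interior equilibrium. The authors give examples in which deleting either hypothesis destroys recurrence, and call their class "perhaps the most general" for which a positive result is obtainable.

**Aperiodic forcing.** The standard method applies Poincaré's theorem to a skew product. It gives conclusions for *almost every* phase of the forcing, as in [8, 9], and says nothing about a given schedule. Statements for every phase are classical when the flow maps lie in a compact group [10]. That covers unconstrained gradient descent-ascent, but not FTRL in general.

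**Moving equilibria.** Feng et al. [6] ask what happens without a common equilibrium. Fujimoto, Ariu and Abe [7] solve the linear equations obtained in 2×2 games from the Euclidean regularizer when the simplex boundary is ignored. They find divergence at resonant frequencies. I know of no earlier recurrence theorem for the replicator dynamics with an exogenously moving equilibrium.

### 1.3 Removing periodicity

Measure how far the schedule at time $u$ is from its initial state by

$$\rho(u)=\sum_{n\ge1}2^{-n}\min\Big\{1,\ \max_{0\le s\le n}\Big|\int_0^s\big(G(u+t)-G(t)\big)\,dt\Big|\Big\}.$$

Call $G$ *recurrent* if $\liminf_{u\to\infty}\rho(u)=0$. Call it *uniformly recurrent* if every set $\{\rho<\delta\}$, $\delta>0$, has bounded gaps.

Every periodic, quasi-periodic or almost periodic schedule is uniformly recurrent. Switching among finitely many games at integer times gives a recurrent schedule whenever every prefix of the switching word occurs infinitely often. The word need not even have letter frequencies.

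**Theorem 1.**

**(a)** Let $G$ be any recurrent schedule of finite games. For almost every $z$ whose forward orbit is bounded, there are $t_n\to\infty$ with $\rho(t_n)\to0$ and $\varphi_{t_n}z\to z$.

**(b)** If $G$ also satisfies (C), the state space is exhausted by compact invariant sets, and **FTRL is Poincaré recurrent**. For such a set $K$ with $|K|>0$, any measurable $E\subset K$ and any $\delta,\varepsilon>0$, the set

$$\mathcal T=\{t:\ \rho(t)<\delta,\ \ |E\cap\varphi_tE|>|E|^2/|K|-\varepsilon\}\tag{1}$$

is unbounded. It has bounded gaps if $G$ is uniformly recurrent.

**(c)** Let $\omega$ be a point of a continuous semiflow on a metric space $\Omega$. Consider the schedules $G(t)=\Gamma(\omega\cdot t)$, with $\Gamma$ bounded and continuous. If $\omega$ is a recurrent point, FTRL is Poincaré recurrent for every such schedule satisfying (C). If it is not, the replicator dynamics fails to be recurrent for some $\Gamma$ whose values are multiples of matching pennies.

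Part (b) contains the FTRL recurrence theorems of [1, 3, 4]. It has no exceptional set of schedules. Part (c) identifies exactly which environments guarantee recurrence.

### 1.4 Letting the equilibrium move

Consider a 2×2 game whose payoff matrices $A(t)$ (row player) and $A'(t)$ (column player) have period 1. We assume they are piecewise smooth, meaning $C^\infty$ up to the endpoints on each of finitely many intervals per period. The game need not be zero-sum.

Both players use the replicator dynamics with learning rate $\eta>0$. After rescaling time, this is the same as learning rate 1 and period $\eta$. Define

$$c_0=\eta(A'_{11}-A'_{12}),\quad c_1=\eta(A_{21}-A_{11}),\quad c_2=\eta(A'_{22}-A'_{21}),\quad c_3=\eta(A_{12}-A_{22}),$$

with indices modulo 4. These are the deviating player's gains around the cycle of four pure profiles. A quadruple comes from a zero-sum game exactly when $c_0+c_2=c_1+c_3$.

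Call a game *cyclic* if it has no pure equilibrium. This means that its four gains have the same strict sign. A zero-sum 2×2 game is cyclic exactly when its equilibrium is unique and interior.

Put $m_j=\int_0^1c_j$. If the average game is cyclic, we may relabel actions so that all $m_j>0$. Then set

$$M=\max_jm_j,\qquad \Delta=\max_j\int_0^1\Big|\frac{c_{j+1}}{m_{j+1}}-\frac{c_j}{m_j}\Big|\,dt .$$

The number $\Delta$ does not depend on $\eta$. It vanishes for zero-sum schedules with a fixed interior equilibrium.

**Theorem 2.** Suppose the average game is cyclic. In each of the following cases, every interior trajectory stays bounded away from the boundary, and the dynamics is Poincaré recurrent.

**(a)** $M/\min_jm_j\le\Lambda$ and
$$\Delta\,(1+M)^r e^{-\pi^2/M}\le\varepsilon(\Lambda).$$
Here $r$ is an absolute constant and $\varepsilon(\Lambda)>0$ depends only on $\Lambda$. In particular, this holds for any schedule once $\eta$ is small enough, and for any $\eta$ once $\Delta$ is small enough.

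**(b)** The schedule is smooth, the game is cyclic at every time, and $\eta$ is large enough, depending on the schedule.

If instead the average game has a strict pure equilibrium, recurrence fails for every $\eta$.

So when all $m_j\neq0$ and $\eta$ is small, **the dynamics is recurrent if and only if the average game has no pure equilibrium**. For instance, Example 3 in the appendix of [1] is offered there as numerical evidence of non-recurrence. Its average is cyclic, so it is recurrent for all sufficiently short periods.

**Theorem 3.** There is a smooth periodic zero-sum 2×2 schedule, with average game matching pennies, for which a positive-measure set of replicator trajectories converges to the boundary.

## 2. Proof of Theorem 1

The dynamics has the form $\dot z=V(z)G(t)$. Here $V(z)$ is a linear map that is bounded and locally Lipschitz in $z$. The component $\dot z_i$ does not depend on $z_i$, so the field is divergence free, as in [3]. The flow maps are therefore volume-preserving homeomorphisms. For nonsmooth $Q_i$, mollify each $Q_i$, apply Liouville's theorem, and pass to the locally uniform limit.

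Let $\varphi_s^u$ be the flow from time $u$ to time $u+s$, so that $\varphi_{u+s}=\varphi^u_s\circ\varphi_u$.

**Lemma 4.** Fix $s\ge0$ and a compact set $E$. As $\rho(u)\to0$, we have $\rho(u+s)\to\rho(s)$ and $|\varphi_s^uE\,\triangle\,\varphi_sE|\to0$.

*Proof.* Let $D(t)=\int_0^t(G(u+\cdot)-G)$. It tends to zero locally uniformly, and hence so does $D(s+\cdot)-D(s)$. This gives the first claim.

Let $z$ and $\tilde z$ be the solutions for $G$ and $G(u+\cdot)$ from the same point of $E$. Up to time $s$ they stay in a compact set independent of $u$. Integration by parts gives

$$\tilde z(t)-z(t)=\int_0^t\big(V(\tilde z)-V(z)\big)G(u+\cdot)+V(z(t))D(t)-\int_0^t(V\circ z)'D .$$

The last two terms are $O(\max_{[0,s]}|D|)$. By Gronwall's inequality, $\varphi^u_s\to\varphi_s$ uniformly on $E$. Since $\varphi_sE$ is compact, $|\varphi^u_sE\setminus\varphi_sE|\to0$. The two sets have equal volume, so the second claim follows. ∎

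The maps $\varphi_t$ do not form a semigroup. The next proof selects finitely many times at which they almost compose like one. It combines the finite-sums structure of return times [10] with the Cauchy–Schwarz proof of Khintchine's recurrence theorem [11].

**Lemma 5.** Let $G$ be recurrent. Let $E,K$ be compact, with $|K|>0$ and $\varphi_tE\subset K$ for all $t\geq0$. Then the set $\mathcal T$ in (1) is unbounded. It has bounded gaps if $G$ is uniformly recurrent.

*Proof.* Fix $L>0$ and an integer $k\ge2$ with $|E|/k<\varepsilon/2$. We construct times $0=s_1<\dots<s_k$ with gaps at least $L$, and numbers $\delta_i\in(0,\delta]$, such that:

1. $\rho(u)<\delta_i$ implies $|\varphi^u_{s_i}E\,\triangle\,\varphi_{s_i}E|<\varepsilon/2$;
2. $\rho(s_j-s_i)<\delta_i$ whenever $i\le j$.

Given $s_1,\dots,s_j$, choose $\delta_j$ by Lemma 4. By the same lemma, as $\rho(t)\to0$,
$$\rho(t+s_j-s_i)\to\rho(s_j-s_i)<\delta_i\qquad(i\le j).$$
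So we may take $s_{j+1}=s_j+t$ for *any* $t\ge L$ with $\rho(t)$ small enough.

The sets $E_i=\varphi_{s_i}E$ lie in $K$ and have volume $|E|$. By Cauchy–Schwarz,

$$\frac{k^2|E|^2}{|K|}\le\int\Big(\sum_i1_{E_i}\Big)^2\le k|E|+k^2\max_{i<j}|E_i\cap E_j| .$$

Hence $|E_i\cap E_j|>|E|^2/|K|-\varepsilon/2$ for some $i<j$. Put $u=s_j-s_i\geq L$. Then $E_j=\varphi^u_{s_i}\varphi_uE$, so properties 1 and 2 give

$$|E\cap\varphi_uE|=|\varphi^u_{s_i}E\cap E_j|\ge|E_i\cap E_j|-\varepsilon/2>|E|^2/|K|-\varepsilon .$$

Thus $u\in\mathcal T$, and $\mathcal T$ is unbounded.

Now suppose $G$ is uniformly recurrent and the complement of $\mathcal T$ contains arbitrarily long intervals. At each step the admissible values of $t$ have bounded gaps. We can therefore also require $[t,t+s_j]\cap\mathcal T=\emptyset$. Then no difference $s_j-s_i$ with $i<j$ lies in $\mathcal T$, contradicting what we just proved. ∎

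**Proof of (a).** Take an open set $U$ from a countable base and an integer $n\ge1$. Let $W_{U,n}$ be the set of $z\in U$ such that

- $\|\varphi_tz\|\le n$ for all $t\ge0$, and
- $\varphi_tz\notin U$ for all $t\ge n$ with $\rho(t)<1/n$.

This set is relatively closed in $U$. Suppose it contains a compact set $E$ of positive measure. Lemma 5 then gives $t\ge n$ with $\rho(t)<1/n$ and $E\cap\varphi_tE\ne\emptyset$, which is impossible. So every $W_{U,n}$ is null. Any point with bounded orbit outside their union has the stated property.

**Proof of (b).** Let $h_i^*$ be the convex conjugate of $h_i$. As in [1, 3, 4], put

$$H(z)=\sum_i\lambda_i\big(h_i^*(z_i)-\langle x_i^*,z_i\rangle\big).$$

Since $\nabla h_i^*=Q_i$, condition (C) says that $H$ is constant along solutions. Moreover,

$$h_i^*(z_i)-\langle x_i^*,z_i\rangle\ge(\min_ax^*_{ia})\,(\max_az_{ia}-\min_az_{ia})-\max h_i .$$

So the sublevel sets of $H$ are compact and invariant. Recurrence follows from (a) and the continuity of $Q$. The claims about (1) follow from Lemma 5, by approximating $E$ from inside by compact sets.

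We also verify (C) in the two cases named in §1.1. Consider a zero-sum polymatrix game with matrices $A^{ij}$ and interior equilibrium $x^*$. Differentiating the identity $\sum_i\langle v_i(x),x_i\rangle=0$ at $x^*$ in the direction $\xi=x-x^*$ gives

$$\sum_{i,j}\xi_i^\top A^{ij}x_j^*+\sum_{i,j}x_i^{*\top}A^{ij}\xi_j=0 .$$

The first sum vanishes because $x^*$ is an interior equilibrium. The second equals $\sum_i\langle v_i(x),x_i^*\rangle$. So (C) holds with $\lambda_i=1$. For a harmonic game with measure $\mu$, the defining identity in [4] is (C) at pure profiles, with $\lambda_i=\sum_a\mu_{ia}$ and $x_i^*=\mu_i/\lambda_i$. It extends to mixed profiles by multilinearity.

**Proof of (c).** If $\omega\cdot t_n\to\omega$ with $t_n\to\infty$, then $\rho(t_n)\to0$ by dominated convergence, and (b) applies.

Otherwise there are $d,L>0$ with $\operatorname{dist}(\omega\cdot t,\omega)\ge d$ for $t\ge L$. Let $\Gamma(\omega')$ be matching pennies multiplied by $\varepsilon\max\{0,d-\operatorname{dist}(\omega',\omega)\}$. Let $\psi$ be the replicator flow of matching pennies. For all $t\ge L$ we have $\varphi_t=\psi_s$, where $s>0$ is proportional to $\varepsilon$. For small $\varepsilon$, the map $\psi_s$ moves every point of some nonempty open set. None of these points recurs. ∎

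## 3. The 2×2 replicator dynamics near the boundary

We show that near the boundary the dynamics is exponentially close to a composition of four explicit maps of standard-map type. Throughout this section all $m_j>0$.

Let $\sigma(u)=1/(1+e^{-u})$. Write the two players' probabilities of their first actions as $\sigma(w_0)$ and $\sigma(w_1)$, and set $w_{j+2}=-w_j$. The dynamics becomes

$$\dot w_{j+1}=c_j(t)\,\sigma(w_j)-c_{j+2}(t)\,\sigma(-w_j),\qquad j\in\mathbb Z/4,\quad t\in\mathbb R.\tag{2}$$

We may assume that the $c_j$ are smooth. Indeed, reparametrize time by a smooth increasing homeomorphism that fixes 0, commutes with $t\mapsto t+1$, and is flat at the preimages of the break points. This does not change $m_j$, $\Delta$ or the time-one map.

Define

$$C_j(t)=\int_0^tc_j=m_jt+P_j(t),\qquad B_j=C_{j-1}+C_{j+1},\qquad b_j=B_j',$$

so that $P_j$ is periodic. On the space of points $(t,w_0,w_1)$ define

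$$\tau_j=\frac{C_j(t)-w_{j+1}}{m_j}.$$

Up to a bounded error, $\tau_j$ predicts when $w_{j+1}$ crosses zero. From (2) and $w_j+w_{j+2}=0$ we get

$$m_j\dot\tau_j=b_{j+1}(t)\,\sigma(-w_j),\qquad m_{j-1}\tau_{j-1}+m_{j+1}\tau_{j+1}=B_j(t).\tag{3}$$

Let $\Sigma_j$ be the surface $\{2t=\tau_j+\tau_{j+1}\}$. It has global coordinates $(\tau_j,\tau_{j+1})\in\mathbb R^2$. On it we write $\ell=\tau_{j+1}-\tau_j$, so that

$$w_j=m_{j+1}\ell/2+O(1),\qquad w_{j+1}=m_j\ell/2+O(1).$$

For large $\ell$, the surface thus lies in the quadrant $w_j,w_{j+1}>0$, and by (3) it is transverse to the flow. The shift $t\mapsto t+1$ acts on $\Sigma_j$ as translation by $(1,1)$. The quotient $\Sigma_j/\mathbb Z$ is a cylinder.

Define

$$F_j(\tau)=\lim_{L\to\infty}\Big[B_j(L)-\int_{-\infty}^Lb_j(t)\,\sigma\big(C_j(t)-m_j\tau\big)\,dt\Big].\tag{4}$$

Splitting the integral at $\tau$ gives $F_j(\tau)=(m_{j-1}+m_{j+1})\tau+f_j(\tau)$, where

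$$f_j(\tau)=P_{j-1}(\tau)+P_{j+1}(\tau)+\int_{\mathbb R}b_j(t)\big[1_{t>\tau}-\sigma(C_j(t)-m_j\tau)\big]dt .\tag{5}$$

The function $f_j$ is smooth and 1-periodic. Let $S_j$ be the map $(\tau_{j-1},\tau_j)\mapsto(\tau_j,\tau_{j+1})$ defined by $m_{j-1}\tau_{j-1}+m_{j+1}\tau_{j+1}=F_j(\tau_j)$. Equivalently,

$$m_{j+1}(\tau_{j+1}-\tau_j)=m_{j-1}(\tau_j-\tau_{j-1})+f_j(\tau_j).\tag{6}$$

Below, $\alpha>0$ is a constant that may decrease from line to line. Constants in the next proposition may depend on the $c_j$ and on the order of differentiation.

**Proposition 6.** For large $\ell$, the flow defines a smooth transition map $R_j$ from $\Sigma_{j-1}$ to $\Sigma_j$ that commutes with the shift. The passage takes time at least $\alpha\ell$, and $w_j\ge\alpha\ell$ throughout it. The difference $R_j-S_j$ and each of its derivatives are $O(e^{-\alpha\ell})$.

*Proof.* Start from $(\tau_{j-1},\tau_j)=(\tau-\ell,\tau)$, at time $t_0=\tau-\ell/2$. Put $q=m_{j-1}/m_{j+1}$ and

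$$I=[t_0,\ \tau+\tfrac34q\ell],\qquad I'=[\tau+\tfrac14q\ell,\ \tau+\tfrac34q\ell].$$

*Step 1: $\tau_j$ is almost constant on $I$.* As long as $|\tau_j(t)-\tau|\le1$, we have $w_{j+1}(t)=m_j(t-\tau)+O(1)$. Hence

$$\sigma(w_{j+1}(t))=1_{t>\tau}+O(e^{-\alpha|t-\tau|}).$$

Integrating $\dot w_j=c_{j-1}-b_j\sigma(w_{j+1})$ gives, for such $t\in I$,

$$w_j(t)=m_{j-1}\ell-m_{j-1}(\tau-t)_+-m_{j+1}(t-\tau)_++O(1)\ \ge\ \tfrac14m_{j-1}\ell-O(1).$$

By (3), $\dot\tau_j=O(e^{-\alpha\ell})$. For large $\ell$, a continuity argument therefore shows that these estimates hold on all of $I$, and that $\tau_j(t)=\tau+O(e^{-\alpha\ell})$.

*Step 2: the value of the map.* By (3),

$$m_{j-1}(\tau-\ell)+m_{j+1}\tau_{j+1}(t)=B_j(t)-\int_{t_0}^tb_j\,\sigma(w_{j+1}).$$

By Step 1, replacing $w_{j+1}$ by $C_j-m_j\tau$ costs $O(e^{-\alpha\ell})$. For $t\in I'$, both tails omitted from (4) are also $O(e^{-\alpha\ell})$. So on $I'$ the right side equals $F_j(\tau)+O(e^{-\alpha\ell})$.

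In particular, $2t-\tau_j-\tau_{j+1}=2(t-\tau)-q\ell+O(1)$ changes sign on $I'$. Its time derivative there is $2+O(e^{-\alpha\ell})$, because $w_j,w_{j+1}\ge\alpha\ell$. Its unique zero in $I'$ defines the smooth map $R_j$, and $R_j-S_j=O(e^{-\alpha\ell})$.

*Step 3: derivatives.* Regard (3) as an equation for $(\tau_{j-1},\tau_j)$ in the elapsed time $t-t_0$, with parameters $(\tau,\ell)$. All partial derivatives of its right side are bounded. Along our solution, its Jacobian in the state variables has norm

$$O\big(\sigma'(w_{j+1})+\sigma'(w_j)\big)=O\big(e^{-\alpha|t-\tau|}+e^{-\alpha\ell}\big).$$

This has bounded integral over $I$. So the variational equation has propagators bounded uniformly in $\tau$ and $\ell$.

Each parameter derivative of the solution satisfies that linear equation with a forcing term. The forcing is a polynomial, with bounded coefficients, in derivatives of lower order. Since $I$ has length $O(\ell)$, induction shows that every such derivative grows at most polynomially in $\ell$. The same holds for mixed time derivatives, by the equation. It then holds for the hitting time, by the implicit function theorem, and hence for $R_j$.

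The derivatives of $S_j$ are bounded. Now apply the interpolation inequality $\|e\|_{C^k}\le \mathrm{const}_k\,\|e\|_{C^0}^{1/2}\|e\|_{C^{2k}}^{1/2}$ to $e=R_j-S_j$ on unit squares. ∎

Let $R=R_4R_3R_2R_1$ and $S=S_4S_3S_2S_1$, as maps of $\Sigma_0$. By (6), the values of $\ell$ on successive sections are comparable. Hence

$$R-S\to0\quad\text{with all derivatives, uniformly as }\ell\to\infty.\tag{7}$$

## 4. Proof of Theorem 2

We prove boundedness by finding invariant curves near infinity. This method is classical for forced oscillators [13].

### 4.1 Invariant curves imply boundedness

**Small twist theorem** (Moser [12]). There are an integer $r\ge2$ and a number $\varepsilon_*\in(0,1/100)$ with the following property. Let $0<\delta\le1$. Consider a smooth map from $(\mathbb R/\mathbb Z)\times[1,2]$ to the cylinder, of the form

$$\hat\theta=\theta+\delta\big(Y+p_1(\theta,Y)\big),\qquad \hat Y=Y+\delta\,p_2(\theta,Y),\qquad\|p_1\|_{C^r}+\|p_2\|_{C^r}<\varepsilon_* .\tag{8}$$

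Suppose every noncontractible Jordan curve in the annulus meets its image. Then there is a noncontractible invariant Jordan curve on which the map is conjugate to a rotation.

We say that a map *has Moser form* on an annulus if it takes the form (8) there in some smooth coordinates on the cylinder. This property is open in the $C^r$ topology.

**Lemma 7.** Suppose $R$ has Moser form on a sequence of annuli in $\Sigma_0/\mathbb Z$ with $\min\ell\to\infty$. Then every solution of (2) is bounded.

*Proof.* We first check the intersection property. In (2), $\dot w_0$ depends only on $(t,w_1)$, and $\dot w_1$ only on $(t,w_0)$. So there is a function $\mathcal H$, periodic in $t$, with $\dot w_1=\partial_{w_0}\mathcal H$ and $\dot w_0=-\partial_{w_1}\mathcal H$.

Let $\Theta=w_0\,dw_1-\mathcal H\,dt$. The kernel of $d\Theta$ is the flow direction. By transversality, $d\Theta$ is an area form on the part of $\Sigma_0/\mathbb Z$ where $\ell$ is large. By Stokes' theorem along the flow, a smooth closed curve and its image under $R$ have the same integral of $\Theta$.

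The map (8) is injective, being $C^1$-close to a shear. So the image of a smooth noncontractible Jordan curve is a homotopic Jordan curve. If the two were disjoint, they would bound a region of nonzero area, and the integrals would differ. Hence they meet. The same follows for continuous curves by approximation.

The twist theorem now gives an invariant curve in each annulus. Fix one, and let $\ell_0$ be the minimum of $\ell$ on it. Parametrize its lift to $\Sigma_0$ so that

$$\gamma(\xi+1)=\gamma(\xi)+(1,1),\qquad R\gamma(\xi)=\gamma(\xi+\omega).$$

Let $W_\xi(t)\in\mathbb R^2$ be the solution through $\gamma(\xi)$. Then

$$W_{\xi+\omega}=W_\xi,\qquad W_{\xi+1}(t+1)=W_\xi(t).$$

So $\mathcal C=\{W_\xi(0):\xi\in\mathbb R\}$ is a closed curve, and the time-one map $\varphi_1$ sends it onto itself. Each $W_\xi$ is a concatenation of the passages of Proposition 6. Hence $\|W_\xi(t)\|\ge\alpha\ell_0$ for all $t$.

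We claim that $\mathcal C$ winds around the origin. Let $\vartheta(\xi,t)$ be a continuous polar angle of $W_\xi(t)$, and let $t_\xi$ be the time coordinate of $\gamma(\xi)$. Since $\gamma$ lies in the first quadrant, we may assume $\vartheta(\xi,t_\xi)\in(0,\pi/2)$ for all $\xi$.

The passage $R_j$ goes from one quadrant to the next inside the half-plane $w_j>0$. Hence $\vartheta(\xi,t_{\xi+\omega})\in(2\pi,5\pi/2)$. The continuous function $\vartheta(\xi,t)-\vartheta(\xi+\omega,t)$ takes values in $2\pi\mathbb Z$, so it equals $2\pi$ identically. Setting $t=0$ proves the claim.

The union of $\mathcal C$ and the bounded components of its complement is therefore compact, is invariant under the homeomorphism $\varphi_1$, and contains the disc of radius $\alpha\ell_0$. Since $\ell_0$ is arbitrarily large and $\dot w$ is bounded, all solutions are bounded. ∎

Boundedness implies recurrence by Theorem 1(a). It remains to find the annuli.

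### 4.2 Case (a)

The Fourier transform of $\sigma'$ is $\xi\mapsto\pi\xi/\sinh\pi\xi$. Poisson summation gives

$$\sum_{n\in\mathbb Z}m\,\sigma'(m(\theta+n))=\sum_{k\in\mathbb Z}\kappa_k(m)e^{2\pi ik\theta},\qquad\kappa_k(m)=\frac{2\pi^2k/m}{\sinh(2\pi^2k/m)}\le2e^{-\pi^2|k|/m},\tag{9}$$

with $\kappa_0=1$. By (4), $F_j'(\tau)=m_j\int_{\mathbb R}b_j\,\sigma'(C_j-m_j\tau)\,dt$. Splitting this integral into periods yields

$$f_j'(\tau)=\sum_{k\ne0}\kappa_k(m_j)\,e^{-2\pi ik\tau}\int_0^1b_j(t)\,e^{2\pi ikC_j(t)/m_j}\,dt .$$

For $k\neq0$ we have $\int_0^1c_je^{2\pi ikC_j/m_j}dt=0$. So we may replace $b_j$ by $b_j-(m_{j-1}+m_{j+1})c_j/m_j$, whose $L^1$ norm is at most $2M\Delta$.

Write $\bar f_j$ for the mean of $f_j$, and put $\varepsilon=\Delta(1+M)^re^{-\pi^2/M}$. With absolute implied constants,

$$\|f_j-\bar f_j\|_{C^r}=O\Big(M\Delta\sum_{k\ge1}k^{r-1}e^{-\pi^2k/M}\Big)=O(M\varepsilon).\tag{10}$$

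Next we show that the means cancel over a full turn. Integrate (5) over a period, using $\int_{\mathbb R}[1_{\theta>0}-\sigma(m\theta+P)]\,d\theta=-P/m$. This gives

$$m_j\bar f_j=\int_0^1\big[m_j(P_{j-1}+P_{j+1})-(c_{j-1}+c_{j+1})P_j\big]dt .$$

Summing over $j$ and grouping adjacent indices,

$$\sum_jm_j\bar f_j=-\sum_j\int_0^1(P_jP_{j+1})'\,dt=0.\tag{11}$$

On $\Sigma_j$ use the coordinates $\theta=\tau_{j+1}$ and $J=m_jm_{j+1}\ell/M^2$. By (6), the map $S_j$ is

$$\hat J=J+m_jf_j(\theta)/M^2,\qquad\hat\theta=\theta+\nu_j\hat J,\qquad\nu_j=\frac{M^2}{m_jm_{j+1}}\in[1,\Lambda^2].$$

By (10), this is an affine shear up to a $C^r$ error $O_\Lambda(\varepsilon)$. By (11), the four translations of $J$ sum to zero. So for $\varepsilon\le1$ the composition $S$ is

$$\hat\theta=\theta+\nu J+\beta+O_\Lambda(\varepsilon),\qquad\hat J=J+O_\Lambda(\varepsilon).$$

Here $\nu=\sum_j\nu_j$, $\beta$ is a constant, and the errors are in $C^r$ on the whole cylinder.

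For a large integer $n$, put $Y=\nu J+\beta-n$. If $\varepsilon$ is small enough in terms of $\Lambda$, then (7) shows that $R$ has Moser form on $1\le Y\le2$, with $\delta=1$. Lemma 7 applies.

### 4.3 Case (b)

Now all $c_j>0$. The map $S$ need not be close to integrable on the whole cylinder. We find one annulus on which it is, and then transport that annulus to infinity.

*Step 1: the limit $\eta\to\infty$.* The functions $\chi_j=C_j/m_j$ are lifts of circle diffeomorphisms and do not depend on $\eta$. Integrating (4) by parts and changing variables gives

$$F_j(\tau)=\int_{\mathbb R}B_j\big(\chi_j^{-1}(\tau+u/m_j)\big)\,\sigma'(u)\,du .$$

The function $\eta^{-1}B_j\circ\chi_j^{-1}$ does not depend on $\eta$, and all its derivatives are bounded. As $m_j\to\infty$, the function $\eta^{-1}F_j$ converges to it uniformly, with all derivatives. Hence $S$ converges in the same sense to a map $S^\infty$ of the plane.

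In the variables $t_j=\chi_j^{-1}(\tau_j)$, the limit is the map $(t_0,t_1)\mapsto(t_4,t_5)$ determined by

$$\int_{t_j}^{t_{j+1}}c_{j+1}=\int_{t_{j-1}}^{t_j}c_{j-1},\qquad j=1,\dots,4.\tag{12}$$

The indices of the $t_j$ are not reduced modulo 4. In Step 2, $c_j$ denotes the coefficient for $\eta=1$.

*Step 2: $S^\infty$ has Moser form on some annulus.* Use the coordinates

$$t=t_0,\qquad y=c_0(t_0)\int_{t_0}^{t_1}c_1 .$$

Differentiating (12) shows that the form $c_j(t_j)c_{j+1}(t_{j+1})\,dt_j\wedge dt_{j+1}$ is the same for all $j$. So $S^\infty$ preserves $dt\wedge dy$.

For small $y$, (12) gives $t_{j+1}-t_j=y/(c_j(t)c_{j+1}(t))+O(y^2)$. Therefore

$$\hat t=t+a(t)y+O(y^2),\qquad\hat y=y+e(t)y^2+O(y^3),\qquad a=\sum_{j=0}^3\frac1{c_jc_{j+1}}>0,$$

for some smooth periodic $e$. The Jacobian determinant is $1+(a'+2e)y+O(y^2)$, so $e=-a'/2$.

Following Lazutkin's change of variables for billiards [14], set

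$$Z=\int_0^1a^{-1/2},\qquad\theta=Z^{-1}\int_0^ta^{-1/2},\qquad v=Z^{-1}a(t)^{1/2}y .$$

Since $a(\hat t)^{1/2}=a(t)^{1/2}(1+a'(t)y/2+O(y^2))$, we get

$$\hat\theta=\theta+v+O(v^2),\qquad \hat v=v+O(v^3).$$

The remainders are smooth multiples of $v^2$ and $v^3$. Substituting $v=\delta Y$ gives the form (8) with $\|p_1\|_{C^r}+\|p_2\|_{C^r}=O(\delta)$.

Fix $\delta$ small, and call the resulting compact annulus $\mathcal A$. By Step 1 and openness, $S$ has Moser form on $\mathcal A$ for all large $\eta$. Fix such an $\eta$.

*Step 3: moving $\mathcal A$ to infinity.* By Dirichlet's simultaneous approximation theorem, there is a sequence $X\to\infty$ and integers $N_j=N_{j+4}$, depending on $X$, with

$$N_j-\frac{X}{m_jm_{j+1}}\to0 .$$

Put $n_0=0$ and $n_{j+1}=n_j+N_j$. By (6) and the periodicity of $f_j$,

$$S_j\big(\,\cdot+(n_{j-1},n_j)\big)=S_j(\cdot)+(n_j,\ n_{j+1}+\zeta_j),\qquad\zeta_j=\frac{m_{j-1}N_{j-1}}{m_{j+1}}-N_j\to0 .$$

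We have $(n_0,n_1)=(0,N_0)$ and $(n_4,n_5)=(0,N_0)+n_4(1,1)$. So, on the cylinder, the conjugate of $S$ by the translation $(0,N_0)$ converges to $S$ in $C^r(\mathcal A)$.

Since $N_0\to\infty$, (7) shows that the conjugate of $R$ converges to $S$ as well. By openness, $R$ eventually has Moser form on $\mathcal A+(0,N_0)$. Lemma 7 applies.

### 4.4 A strict equilibrium of the average game

In this case $m_j>0>m_{j+1}$ for some $j$. While $w_j,w_{j+1}\ge L/2$, equation (2) gives

$$\dot w_{j+1}=c_j+O(e^{-L/2}),\qquad\dot w_j=-c_{j+1}+O(e^{-L/2}).$$

For large $L$, every solution starting with $w_j,w_{j+1}>L$ therefore stays in that region, and both coordinates tend to $+\infty$. This is an open set of non-recurrent initial conditions. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

We design a schedule for which (6) has a stable orbit along which $\ell$ increases by 1 at every step. Such orbits are known for the standard map as accelerator modes [15]. We use the following result.

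**Herman's last geometric theorem** (Fayad–Krikorian [16]). Suppose a smooth area-preserving diffeomorphism of the plane has a fixed point with eigenvalues $e^{\pm2\pi i\omega}$, where $\omega$ is Diophantine. Then every neighbourhood of the point contains a smooth invariant Jordan curve surrounding it.

*Step 1: the schedule.* Let $N$ be a positive integer, let $\beta>0$, and put $a=\beta/(2N)$. For $t\in[0,1]$, let $(s(t),p(t))$ traverse the following path:

- $N$ times the rectangle $(0,0)\to(a,0)\to(a,\tfrac12)\to(0,\tfrac12)\to(0,0)$;
- $N$ times its mirror image under $p\mapsto-p$;
- the segment from $(0,0)$ to $(1,0)$.

Use a smooth parametrization that is flat at all vertices. Extend it by $s(t+1)=s(t)+1$ and $p(t+1)=p(t)$. Take $\eta=1$ and

$$C_0=C_1=s+p,\qquad C_2=C_3=s-p .$$

The $c_j=C_j'$ are smooth and periodic, and $c_0+c_2=c_1+c_3$. They are realized by the zero-sum game

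$$A=-A'=\begin{pmatrix}0&c_0\\c_1&c_0-c_3\end{pmatrix}.$$

All $m_j=1$, so the average game is matching pennies, up to normalization of payoffs.

Here $B_j=2s$ for every $j$. In (4), the term $B_j(L)$ and the straight segments together contribute $2\tau$. The rectangles give the same function $f_j=f$ for all four indices:

$$f(\tau)=2N\int_0^{\beta/(2N)}D(\tau-s)\,ds,$$

$$D(\tau)=\sum_{n\in\mathbb Z}\big[\sigma(n-\tau+\tfrac12)+\sigma(n-\tau-\tfrac12)-2\sigma(n-\tau)\big].$$

*Step 2: the parameters.* The function $D$ is smooth, periodic and odd. By (9), $D'=4\sum_{k\text{ odd}}\kappa_k(1)e^{2\pi ik\tau}$, so $D\not\equiv0$.

Between a positive maximum of $D$ and its next zero, $D'/D$ starts at 0 and is unbounded below. So there is a compact interval $I$ on which $D>0$ and on which $D'/D$ takes both values $-1$ and $-3$.

As $N\to\infty$, we have $f\to\beta D$ in $C^1$ and $\partial_\beta f\to D$, uniformly for bounded $\beta$. Hence, for large $N$ and $\tau\in I$, the equation $f(\tau)=1$ has a continuous solution $\beta=\beta_N(\tau)$ converging uniformly to $1/D(\tau)$.

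With this choice of $\beta$, the number $f'(\tau)$ is continuous in $\tau$ and uniformly close to $D'(\tau)/D(\tau)$. It therefore takes every value in $[-5/2,-3/2]$. Since Diophantine numbers are dense, we can fix $N$, $\beta$ and $\tau_*$ such that

$$f(\tau_*)=1,\qquad2+f'(\tau_*)=2\cos2\pi\omega,\qquad\omega\text{ Diophantine}.$$

*Step 3: an escaping disc for the limit map.* In the coordinates $(\theta,\ell)=(\tau_{j+1},\tau_{j+1}-\tau_j)$, every $S_j$ is the area-preserving map

$$T(\theta,\ell)=\big(\theta+\ell+f(\theta),\ \ell+f(\theta)\big).$$

The map $T-(1,1)$ fixes $(\tau_*,0)$, and its derivative there has trace $2+f'(\tau_*)$. By Herman's theorem it has a small invariant closed disc $\mathcal D$ with smooth boundary. On the cylinder, the discs $\mathcal D_n=\mathcal D+(0,n)$ satisfy $T\mathcal D_n=\mathcal D_{n+1}$.

*Step 4: the true flow.* Regard $\mathcal D_n$ as a subset of $\Sigma_n/\mathbb Z$. By Proposition 6, $R_{n+1}$ is $O(e^{-\alpha n})$-close to $T$ in $C^1$ near $\mathcal D_n$. For large $n$ it is therefore injective on $\mathcal D_n$, with Jacobian $1+O(e^{-\alpha n})$.

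The points of $\mathcal D_n$ that it fails to map into $\mathcal D_{n+1}$ lie within $O(e^{-\alpha n})$ of the smooth curve $\partial\mathcal D_n$. They have area $O(e^{-\alpha n})$.

Start in $\mathcal D_{n_0}$ with $n_0$ large. Along orbits that have stayed in the discs, the composed transition maps are injective and have Jacobian at least $1/2$. So the initial points that ever leave the sequence of discs have total area

$$O\Big(\sum_{n\ge n_0}e^{-\alpha n}\Big)<|\mathcal D| .$$

A set of positive area therefore follows the discs forever. By Proposition 6, these solutions satisfy $\|w\|\ge\alpha n$ during the passage from $\mathcal D_n$ to $\mathcal D_{n+1}$. Hence $\|w(t)\|\to\infty$, which means that the strategies converge to the boundary.

Finally, the flow from the transverse section to $\{t=0\}$ is a local diffeomorphism. So these solutions have a set of initial conditions of positive measure. ∎

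## 6. What remains open

Theorem 1 settles the role of periodicity, for any number of players and actions. Theorem 2 is limited to periodic 2×2 games and the entropic regularizer. Its proof does not extend to larger games, where invariant tori no longer separate the phase space. I also do not know whether a 2×2 schedule that is cyclic at every time, with constant orientation, is recurrent at all intermediate learning rates. The schedule of Theorem 3 is not of this kind.
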